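\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal Diophantine inequalities for short families\\ of Hurwitz zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
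\maketitle

\begin{abstract}
A quantitative form of the Chowla--Milnor conjecture would say that Hurwitz zeta values satisfy no approximate relations better than those given by the box principle. We prove this at every sufficiently large height for most members of a short family, and for polynomial relations of any fixed degree. For example, among the rationals $x$ modulo $1$ with denominator at most $Q$, all but $(\log Q)^{O(1)}$ have the following property: at the given height, at least $99\%$ of the numbers $\zeta(k,x)$ with $2\le k\le\log Q$ satisfy Roth's inequality. The same holds for the numbers $\zeta(k,a/q)$ with $a$ in any interval of length $(\log q)^{C}$, for a suitable constant $C$. We also treat denominators in a generalized arithmetic progression, and deduce that almost all $\zeta(k,a/q)$ have large block complexity. All results apply to the odd parts as well. The exceptional sets depend on the height.
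\end{abstract}

\section{Introduction}

Let $k\ge2$ be an integer and let $0<x\le1$. The Hurwitz zeta value of weight $k$ at $x$ is
\[
\zeta(k,x):=\sum_{\nu=0}^{+\infty}\frac1{(\nu+x)^k}.
\]
For $x<1$, its odd part is $\zeta^-(k,x):=\zeta(k,x)-(-1)^k\zeta(k,1-x)$. At rational $x$, the complementary even part is an algebraic multiple of $\pi^k$. The expected linear relations at rational points are described by the following conjecture; see \cite{Mil,GMR}.

\begin{conjecture}[Chowla--Milnor]\label{CM}
For $k\ge2$ and $q\ge3$, the numbers $\zeta(k,a/q)$ with $1\le a<q$ and $\gcd(a,q)=1$ are linearly independent over $\Q$.
\end{conjecture}

Calegari, Dimitrov and Tang \cite{CDT} settled the cases $(k,q)=(2,3)$ and $(2,6)$. Lai and Li \cite{LL} proved that the odd parts with denominator $q$ span a space of dimension $\gg\log q$, and Li \cite{Li} raised this to $\gg_k\sqrt{q/\log q}$. In December 2026, OpenAI announced a formalized proof of the algebraic independence of the non-critical Dirichlet $L$-values. The statement is quoted in \cite[Input 4.4]{Xia}, and Conjecture \ref{CM} is deduced from it in \cite[Appendix A]{Li}. We have not checked that development and do not use it.

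Independence alone does not tell us how small a linear form or a polynomial in these numbers can be. Irrationality measures are known in a few special cases, such as $\zeta(3)$ and $\zeta(5)$ \cite{Fau}. For large $q$, Li \cite{Li} bounds the exponent of approximation of all the odd parts with one common denominator. This does not control a single value, or a relation among a few values. The present paper gives lower bounds for such relations, with the best possible exponent.

\begin{definition}
Fix $\theta\in\{0,1\}$ for the whole paper. For $k\ge2$ and $x\in\R/\Z$, put
\[
Z(k,x):=\sum_{\nu\in\Z,\ x+\nu>0}(x+\nu)^{-k}-\theta\sum_{\nu\in\Z,\ x+\nu<0}(x+\nu)^{-k}.
\]
On $0<x<1$, this is $\zeta(k,x)$ if $\theta=0$ and $\zeta^-(k,x)$ if $\theta=1$. Let $\cF_Q$ be the set of elements of $\Q/\Z$ with denominator at most $Q$. A \emph{$Q$-family of length $m$} is a tuple $\ff=((k_1,b_1),\ldots,(k_m,b_m))$ of distinct pairs, with integers $2\le k_i\le\log Q$ and $b_i\in\cF_Q$. We write
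\[
Z_{\ff}(x):=\big(Z(k_1,x+b_1),\ldots,Z(k_m,x+b_m)\big)\in\R^m.
\]
\end{definition}

\begin{definition}\label{def_exc}
Let $m,D\ge1$ and put $\ell=\binom{m+D}{D}-1$. A vector $\xi\in\R^m$ is \emph{$(D,\eps,H)$-exceptional} if
\[
|P(\xi)|\le H^{-\ell-\eps}
\]
for some non-constant $P\in\Z[Y_1,\ldots,Y_m]$ of total degree at most $D$ whose coefficients, apart from the constant term, are at most $H$ in absolute value.
\end{definition}

The box principle always supplies such a polynomial with $|P(\xi)|\ll_{\xi,D}H^{-\ell}$, so $\ell$ is the critical exponent. For $m=D=1$, a number is not exceptional precisely when it satisfies Roth's inequality at height $H$, that is, $\|w\xi\|>H^{-1-\eps}$ for all integers $1\le w\le H$. Here is our main theorem.

\begin{theorem}\label{main}
Fix integers $m,D\ge1$ and a real number $0<\eps<1$. There is an effectively computable constant $C=C(m,D,\eps)$ with the following property. Let
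\[
Q\ge C,\qquad \log H\ge(\log Q)^C,\qquad R\ge C\log\log Q,
\]
and let $\ff_1,\ldots,\ff_R$ be $Q$-families of length $m$ such that no pair occurs in more than $m$ of them. Then for all $x\in\cF_Q$, with at most $(\log Q)^C$ exceptions, fewer than $\eps R$ of the vectors
\[
Z_{\ff_1}(x),\ \ldots,\ Z_{\ff_R}(x)
\]
are $(D,\eps,H)$-exceptional.
\end{theorem}

The set $\cF_Q$ has about $3Q^2/\pi^2$ elements. The families may differ in their weights or in their arguments, and these two choices give the following statements.

\begin{corollary}\label{cor_short}
Let $C$ be as in Theorem \ref{main}, let $Q\ge C$, and let $\log H\ge(\log Q)^C$.
\begin{enumerate}
\item[\textup{(1)}] Take $m=1$. For all but $(\log Q)^C$ elements $x\in\cF_Q$, the number $Z(k,x)$ is $(D,\eps,H)$-exceptional for fewer than $\eps\log Q$ of the weights $2\le k\le\log Q$.
\item[\textup{(2)}] Let $Q=q$ be an integer, and let $\ff$ be a $q$-family of length $m$ with all $b_i\in\frac1q\Z/\Z$. In every set $I$ of consecutive residues modulo $q$, at most $\eps|I|+2(\log q)^C$ residues $a$ make $Z_{\ff}(a/q)$ $(D,\eps,H)$-exceptional.
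\end{enumerate}
\end{corollary}

One may compare these statements with the metric theorem of Kleinbock and Margulis \cite{KM}, which concerns almost all real points of a curve. Here the points form a fixed finite set, while $H$ is arbitrarily large.

Our second theorem is modelled on the theorems of Ridout \cite{Rid} and Schmidt \cite{Sch}. It says that the box principle remains optimal when the denominator is confined to a generalized arithmetic progression.

\begin{theorem}\label{main2}
Fix integers $k\ge2$, $m,\rho\ge1$ and a real number $0<\eps<1$. There are effectively computable constants $c>0$ and $q_0$, depending only on these, with the following property. Let $q\ge q_0$ and $\log H\ge q^2$. Let $(k_i,b_i)$, $1\le i\le m$, be distinct pairs with $2\le k_i\le k$ and $b_i\in\frac1q\Z/\Z$. Let $g_1,\ldots,g_\rho\in\Z$, and let $C_1,\ldots,C_\rho\ge1$ satisfy $V:=C_1\cdots C_\rho\le H$. Then, for all but $q^{1-c}$ residues $a$ modulo $q$, the inequality
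\[
\prod_{i=1}^m\Big\|w\,Z\Big(k_i,\frac aq+b_i\Big)\Big\|\ge\frac{H^{-\eps}}{V}
\]
holds for every $w=c_1g_1+\cdots+c_\rho g_\rho$ with $c_j\in\Z$, $|c_j|\le C_j$ and $0<|w|\le H$.
\end{theorem}

Let $p_g(\xi,N)$ be the number of distinct blocks of length $N$ in the base-$g$ expansion of the fractional part of $\xi$. The repetition argument of Adamczewski and Bugeaud \cite{AB} gives the following consequence.

\begin{corollary}\label{cor_digits}
Fix integers $k\ge2$ and $C\ge1$. There are $c>0$ and $q_0$ such that, for $q\ge q_0$, $g\ge2$ and $N\ge2q^2$, all but $q^{1-c}$ residues $a$ satisfy
\[
p_g\big(Z(k,a/q),N\big)>CN.
\]
Hence, in each base $g$, all but $q^{1-c}$ residues satisfy $\limsup_{N\to+\infty}p_g(Z(k,a/q),N)/N\ge C$. For $C=2$, this shows that their expansions are not Sturmian.
\end{corollary}

These results fall short of an irrationality measure for any individual value, because the exceptional sets depend on $H$. This limitation is inherent in the method. The proofs also work after a real constant is added to $Z$, and for a constant that is generic in the sense of Baire, every value at a rational point becomes a Liouville number.

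We now describe the proof of Theorem \ref{main}. A rational approximation to $\zeta(k,x)$ gives one to $\zeta(k,x+j)$ for every $j\ge0$. We place these approximations in an interpolation determinant, in the sense of Laurent \cite{Lau}. If the points $x$ are few and have large denominators, a single family does not make this determinant small enough. We therefore take the tensor product of the approximations belonging to about $\log\log Q$ families. A typical term of this product is small by the law of large numbers, as in Roth's theorem \cite{Rot}. The remaining terms contribute a matrix of small rank, up to a negligible error, because the functions are analytic. The approximations at different points, or for different families, need not share a denominator.

Interpolation determinants are combined with a count of Roth's type in the preprint \cite{OAI} on $\pi$, where the approximations concern one number at widely separated heights. Large determinants also underlie Fauzan's work on $\zeta(5)$ \cite{Fau}. Our polynomial for clearing denominators is essentially that of \cite[Lemma 4.1]{Li}; compare Fischler \cite{Fis}. The residue argument in Lemma \ref{lem_inv} is also used in \cite[Lemma 4.2]{Li}.

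Section \ref{S2} collects three elementary tools. In \S\ref{S3}, we construct the functions and establish their arithmetic and analytic properties. Section \ref{S4} contains a zero estimate. The two determinant arguments are in \S\ref{S5} and \S\ref{S6}, and the results above are deduced in \S\ref{S7}.

\textbf{Notation}: We write $\|\cdot\|$ for the distance to the nearest integer, and $d_J=\operatorname{lcm}\{1,\ldots,J\}$. We use the classical bound $d_J\le4^J$. For multi-indices, $\alpha\le\beta$ is meant coordinatewise, $|\alpha|=\sum_i\alpha_i$, and $\binom\beta\alpha=\prod_i\binom{\beta_i}{\alpha_i}$. A finite nonempty set $\cB\subset\Z_{\ge0}^m$ is \emph{closed} if $0\le\alpha\le\beta\in\cB$ implies $\alpha\in\cB$. An \emph{integral functional on $\cB$} is a linear map $v\colon\bigoplus_{\beta\in\cB}\R Y^\beta\to\R$ with $v(Y^\beta)\in\Z$ for all $\beta\in\cB$.

\section{Preliminaries}\label{S2}

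The first tool is Hoeffding's inequality \cite[Theorem 2]{Hoe}.

\begin{lemma}\label{lem_Hoe}
Let $X_1,\ldots,X_r$ be independent random variables with values in $[-T,T]$, and let $\eta>0$. The probability that $\sum_j(X_j-\mathbb{E}X_j)\ge\eta rT$ is at most $\exp(-\eta^2r/2)$.
\end{lemma}

The second is a form of Khintchine's transference principle.

\begin{lemma}\label{lem_transfer}
Let $\xi\in\R^m$ be $(D,\eps,H)$-exceptional, where $H>\ell$. Put $\delta=H^{-1-\eps/\ell}$ and $\cB_0=\{\alpha\in\Z_{\ge0}^m:|\alpha|\le D\}$. There is an integral functional $v$ on $\cB_0$ such that
\[
0<|v(1)|\le H\delta^{1-\ell},\qquad
\big|v\big((Y-\xi)^\beta\big)\big|\le\ell\big(1+\max_i|\xi_i|\big)^D\delta\quad(0\ne\beta\in\cB_0).
\]
\end{lemma}

\begin{proof}
Let $P=\sum P_\alpha Y^\alpha$ be as in Definition \ref{def_exc}, so that $|P(\xi)|\le\delta^\ell$. Choose $\gamma\ne0$ with $|P_\gamma|=\max_{\alpha\ne0}|P_\alpha|$. Minkowski's theorem on linear forms gives integers $p_\alpha$, not all zero, with
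\[
|p_0|\le|P_\gamma|\delta^{1-\ell},\qquad |p_\alpha-p_0\xi^\alpha|\le\delta\quad(\alpha\ne0,\gamma),\qquad\Big|\sum_\alpha P_\alpha p_\alpha\Big|<1,
\]
since these $\ell+1$ forms have determinant $\pm P_\gamma$. The last sum is an integer, so it vanishes. Thus
\[
\sum_{\alpha\ne0}P_\alpha(p_\alpha-p_0\xi^\alpha)=-p_0P(\xi),
\]
which gives $|p_\gamma-p_0\xi^\gamma|\le\ell\delta$. As $\ell\delta<1$, we have $p_0\ne0$. Set $v(Y^\alpha)=p_\alpha$. For $\beta\ne0$,
\[
v\big((Y-\xi)^\beta\big)=\sum_{\alpha\le\beta}\binom\beta\alpha(-\xi)^{\beta-\alpha}(p_\alpha-p_0\xi^\alpha),
\]
and the stated bound follows.
\end{proof}

\begin{lemma}\label{lem_binom}
Let $y$ be a rational number with denominator $q$, and let $0\le\mu<J$. Then
\[
\frac{q^{2J}}{J!}\prod_{0\le\nu<J}(y+\nu)\in\Z,\qquad
\frac{q^{2J}d_J}{J!}\prod_{0\le\nu<J,\ \nu\ne\mu}(y+\nu)\in\Z.
\]
\end{lemma}

\begin{proof}
At a prime $p\mid q$, it suffices to note that $v_p(J!)\le J$. Let $p\nmid q$. For each $p^e\le J$, at least $\lfloor J/p^e\rfloor$ of the integers $q(y+\nu)$ are divisible by $p^e$, and deleting one factor lowers this count by at most one. Summing over $e$, the two products have valuations at least $v_p(J!)$ and $v_p(J!)-v_p(d_J)$, respectively.
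\end{proof}

\section{Auxiliary functions and linear forms}\label{S3}

In this section and the next, the following data are given.
\begin{itemize}
\item A real number $Q\ge3$, and integers $k,K\ge2$ and $m,D,n\ge1$.
\item Distinct pairs $(k_i,b_i)$, $1\le i\le m$, where $2\le k_i\le k$ and $b_i\in[0,1)$ is rational with denominator at most $Q$. We put $\xi_i(x)=Z(k_i,x+b_i)$.
\item A closed set $\cB\subset\{0,\ldots,D\}^m$.
\item A set $\cA\subset(0,1]$ of $M$ rationals with denominators at most $Q$, and for each $a\in\cA$ an integral functional $v_a$ on $\cB$ with $v_a(1)\ne0$.
\end{itemize}
All constants will be explicit, since $m$ will later grow with $Q$. Put
\[
\cT=\cA+\{0,1,\ldots,n-1\}\subset(0,n].
\]
For $x\in\cT$, we write $v_x=v_a$, where $a\in\cA$ is congruent to $x$ modulo $1$.

Define the meromorphic functions
\[
f_i(x)=\sum_{\nu\ge0}(x+b_i+\nu)^{-k_i}-\theta\sum_{\nu\le-n-1}(x+b_i+\nu)^{-k_i}.
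\]
They satisfy $f_i(x+1)-f_i(x)=\phi_i(x)$, where
\begin{equation}\label{phi}
\phi_i(x)=-(x+b_i)^{-k_i}-\theta(x+b_i-n)^{-k_i}.
\end{equation}
For $0<x\le n$, we have $0<x+b_i<n+1$. Hence
\[
h_i(x):=f_i(x)-\xi_i(x)
\]
is a linear combination, with coefficients in $\{0,\pm1\}$, of the numbers $(x+b_i+\nu)^{-k_i}$ with $-n\le\nu\le-1$ and $x+b_i+\nu\ne0$. We write $\xi,f,\phi,h$ for the corresponding vectors. For $0<x\le n-1$, the vector $\phi(x)$ is finite, and the periodicity of $\xi$ gives
\begin{equation}\label{hrec}
h(x+1)=h(x)+\phi(x).
\end{equation}

\begin{definition}[linear forms]
For $x\in\cT$ and $\beta\in\cB$, put
\[
L_\beta(x)=v_x\big((Y+h(x))^\beta\big)\in\Q,\qquad
\lambda_\beta(x)=v_x\big((Y-\xi(x))^\beta\big)\in\R.
\]
\end{definition}

Since $Y+h=(Y-\xi)+f$, we have
\begin{equation}\label{expand}
L_\beta(x)=\sum_{\alpha\le\beta}\binom\beta\alpha f(x)^{\beta-\alpha}\lambda_\alpha(x).
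\end{equation}
One polynomial will remove both the denominators of $h$ and the nearby poles of $f$. Put $J=2Kn+3$ and
\[
\Omega_i(x)=\frac{d_J}{J!}\prod_{|\nu|\le Kn+1}(x+b_i+\nu),\qquad
\Omega=\prod_{i=1}^m\Omega_i^{kD},\qquad s=\deg\Omega=kmDJ.
\]

\begin{lemma}\label{lem_arith}
For each $x\in\cT$, there is a positive integer $\kappa_x\le Q^{4s}$ such that $\kappa_x\Omega(x)L_\beta(x)\in\Z$ for all $\beta\in\cB$.
\end{lemma}

\begin{proof}
Let $q_i\le Q^2$ be the denominator of $x+b_i$, and put $\omega_i=q_i^{2J}\Omega_i(x)$. By Lemma \ref{lem_binom}, $\omega_i$ is an integer, and so is $\omega_i/(x+b_i+\nu)$ whenever $|\nu|\le n$ and $x+b_i+\nu\ne0$. Thus $\omega_i^kh_i(x)\in\Z$. The number $L_\beta(x)$ is an integer polynomial in $h(x)$ of degree at most $D$ in each coordinate. Hence $\kappa_x=\prod_iq_i^{2JkD}$ has the required property.
\end{proof}

\begin{lemma}\label{lem_anal}
Let $\alpha\in\cB$ and let $E\ge1$ be an integer. There is $G_\alpha\in\R[x]$ of degree less than $E$ such that, for $0<x\le n$,
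\[
|\Omega(x)f(x)^\alpha|\le e^{3s},\qquad
|\Omega(x)f(x)^\alpha-G_\alpha(x)|\le2e^{3s}K^{-E}.
\]
In particular, $|G_\alpha(x)|\le2e^{3s}$ on this interval.
\end{lemma}

\begin{proof}
Let $x$ be complex with $|x|\le Kn$. Each linear factor of $\Omega_i$ has absolute value at most $J$. So $\Omega_i$, with or without one factor deleted, is bounded by $4^JJ^J/J!\le(4e)^J$. The terms of $f_i$ with $|\nu|>Kn+1$ satisfy $|x+b_i+\nu|\ge|\nu|-Kn-1$, so their absolute values sum to at most $2\zeta(2)<4$. There are at most $J$ other terms. Therefore $\Omega_i^kf_i$ is holomorphic near the closed disc, and
\[
|\Omega_i(x)^kf_i(x)|\le(4e)^{kJ}(J+4)\le e^{3kJ}.
\]
The function $\Omega f^\alpha$ is a product of $mD$ factors of the form $\Omega_i^k$ or $\Omega_i^kf_i$. It is therefore bounded by $e^{3s}$ on the disc. Let $G_\alpha$ be the sum of the first $E$ terms of its Taylor series at $0$. By Cauchy's inequality, the remainder on $|x|\le n$ is at most $e^{3s}\sum_{j\ge E}K^{-j}\le2e^{3s}K^{-E}$.
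\end{proof}

\section{A zero estimate}\label{S4}

We prove a difference analogue of Shidlovskii's lemma. It is uniform in the functionals $v_a$, and uses only the condition $v_a(1)\ne0$.

Let $\rho\ge0$, let $W_1,\ldots,W_\rho$ be further indeterminates, and put
\[
\cM_Y=\bigoplus_{\beta\in\cB}\Q(x)Y^\beta,\qquad
\cM=\cM_Y\oplus\bigoplus_{j=1}^\rho\Q(x)W_j,\qquad S=\dim\cM=|\cB|+\rho.
\]
Since $\cB$ is closed, the substitution
\[
(\sigma\Phi)(x,Y,W)=\Phi(x+1,Y+\phi(x),W)
\]
preserves both $\cM_Y$ and the span of the $W_j$. We call the component of $\Phi$ in $\cM_Y$ its \emph{$Y$-part}. A $\Q(x)$-subspace is \emph{stable} if $\sigma$ maps it into itself.

\begin{lemma}\label{lem_inv}
If $\Phi\in\cM_Y$ and $\sigma\Phi=\Phi$, then $\Phi\in\Q$.
\end{lemma}

\begin{proof}
Suppose first that
\begin{equation}\label{summable}
\sum_i\gamma_i\phi_i(x)=U(x+1)-U(x),\qquad\gamma_i\in\Q,\quad U\in\Q(x).
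\end{equation}
In the partial-fraction expansion of each side, add the coefficients of $(x-x_0)^{-k_i}$ over all $x_0\in-b_i+\Z$. The right side gives $0$. By \eqref{phi}, and because the pairs are distinct, the left side gives $-(1+\theta)\gamma_i$. Thus \eqref{summable} forces every $\gamma_i$ to vanish.

Now assume that $\Phi$ has degree $d\ge1$ in $Y$, and denote its homogeneous parts by $\Phi_j$. The coefficients of $\Phi_d$ are periodic rational functions, hence constants. Comparing the terms of degree $d-1$ gives
\[
\Phi_{d-1}(x+1,Y)-\Phi_{d-1}(x,Y)+\sum_i\phi_i(x)\frac{\partial\Phi_d}{\partial Y_i}=0.
\]
Each coefficient of this identity is a relation of the form \eqref{summable}. So all partial derivatives of $\Phi_d$ vanish, which is impossible. Hence $\Phi$ is a periodic element of $\Q(x)$, and is constant.
\end{proof}

\begin{lemma}\label{lem_one}
Let $\cN\subset\cM$ be a stable subspace containing an element whose $Y$-part is not in $\Q(x)$. Then $1\in\cN$.
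\end{lemma}

\begin{proof}
Suppose that $\cN\cap\cM_Y=0$. Then $\cN$ projects isomorphically onto a stable subspace of $\bigoplus_j\Q(x)W_j$. If $z$ belongs to the reduced echelon basis of this image, then $\sigma z-z$ lies in the image and vanishes at all pivot positions. So $\sigma z=z$. The lifts of these basis vectors are fixed by $\sigma$, and their $Y$-parts lie in $\Q$ by Lemma \ref{lem_inv}. Since the lifts span $\cN$, this contradicts the hypothesis.

Thus $\cN\cap\cM_Y\ne0$. Order the monomials in $Y$ by degree, and then lexicographically. Choose a nonzero $\Phi\in\cN\cap\cM_Y$ with the least possible leading monomial, and normalize its leading coefficient to $1$. This monomial cancels in $\sigma\Phi-\Phi$, so $\sigma\Phi=\Phi$. Lemma \ref{lem_inv} gives $\Phi=1$.
\end{proof}

\begin{lemma}\label{lem_zero}
Let $c_j(x)$, $1\le j\le\rho$, be integer-valued functions on $\cT$ that depend only on $x$ modulo $1$. Let $A$ be an integer such that
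\begin{equation}\label{zero_hyp}
2kmDS\le A,\qquad M(n-S)\ge3SA.
\end{equation}
Suppose that polynomials $P_\beta,R_j\in\Q[x]$ of degree at most $2A$ satisfy
\begin{equation}\label{relation}
\sum_{\beta\in\cB}P_\beta(x)L_\beta(x)+\sum_{j=1}^\rho R_j(x)c_j(x)=0\qquad(x\in\cT).
\end{equation}
Then $P_\beta=0$ for all $\beta\ne0$. If $\rho=0$, then also $P_0=0$.
\end{lemma}

\begin{proof}
For $t\in\cT$ and $\Psi\in\cM$ without a pole at $t$, define $\langle\Psi\rangle_t$ as follows: put $x=t$, and replace $Y^\beta$ by $L_\beta(t)$ and $W_j$ by $c_j(t)$. Let $\Phi=\sum P_\beta Y^\beta+\sum R_jW_j$. By \eqref{hrec} and \eqref{relation},
\begin{equation}\label{shifted}
\langle\sigma^j\Phi\rangle_t=\langle\Phi\rangle_{t+j}=0\qquad\text{if }j\ge0\text{ and }t,t+j\in\cT.
\end{equation}

Assume that $P_\beta\ne0$ for some $\beta\ne0$. Let $d\le S$ be maximal such that $\Phi,\sigma\Phi,\ldots,\sigma^{d-1}\Phi$ are linearly independent over $\Q(x)$. Their span is stable, so it contains $1$ by Lemma \ref{lem_one}. Put
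\[
\psi(x)=\prod_{j=0}^{d-2}\prod_{i=1}^m\big((x+j+b_i)(x+j+b_i-n)\big)^{kD}.
\]
For $0\le j<d$, the coefficients of $\psi\,\sigma^j\Phi$ are polynomials of degree at most $2A+2kmDS\le3A$. Let $U$ be a nonzero $d\times d$ minor of the matrix of these coefficients. Then $\deg U\le3SA$, and Cramer's rule gives $U_j\in\Q[x]$ with
\[
U\cdot1=\sum_{j=0}^{d-1}U_j\,\psi\,\sigma^j\Phi.
\]
By \eqref{shifted}, $U(t)v_t(1)=0$ whenever $t$ and $t+d-1$ lie in $\cT$. Thus $U$ has at least $M(n-d+1)>3SA$ zeros, a contradiction.

If $\rho=0$, the relation now reads $P_0(x)v_x(1)=0$ at $Mn>2A$ points. Hence $P_0=0$.
\end{proof}

In both applications we will have $A\ge M$, and we will choose
\begin{equation}\label{choose_n}
n=\Big\lceil\frac{3SA}M\Big\rceil+S,\qquad\text{so that}\quad\frac{3SA}{M}\le n\le\frac{5SA}M.
\end{equation}
This choice satisfies the second condition in \eqref{zero_hyp}.

\section{Tensor products of approximations}\label{S5}

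Fix $m,D,\eps$ as in Theorem \ref{main}, and put
\begin{equation}\label{param}
\eta=\frac{\eps}{4\ell(\ell+1)^2},\qquad r=\Big\lceil\frac{4\log\log Q}{\eta^2}\Big\rceil,\qquad S=(\ell+1)^r,\qquad M=S\lceil\log^2Q\rceil.
\end{equation}

\begin{lemma}\label{lem_tensor}
Let $Q$ be sufficiently large in terms of $m,D,\eps$, and let $\log H\ge M\log Q$. Let $\ff_1,\ldots,\ff_r$ be pairwise disjoint $Q$-families of length $m$. Then there are fewer than $M$ elements $a\in\cF_Q$ for which all of $Z_{\ff_1}(a),\ldots,Z_{\ff_r}(a)$ are $(D,\eps,H)$-exceptional.
\end{lemma}

\begin{proof}
Suppose that $\cA\subset(0,1]$ represents $M$ such elements. Put $T=(\ell+1)\log H$ and $\delta=H^{-1-\eps/\ell}$.

\medskip
\textbf{Step 1: the functionals.} The coordinates of $Z_{\ff_j}(a)$ are at most $4Q^{2\log Q}$ in absolute value, whereas $\log H\ge\log^3Q$. For large $Q$, Lemma \ref{lem_transfer} therefore gives integral functionals $v_{a,j}$ on $\cB_0$ with $v_{a,j}(1)\ne0$ and
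\[
\big|v_{a,j}\big((Y-Z_{\ff_j}(a))^\gamma\big)\big|\le\Delta_\gamma,\qquad
\Delta_0=H\delta^{1-\ell},\quad\Delta_\gamma=H^{\eps/(2\ell^2)}\delta\quad(\gamma\ne0).
\]
These bounds satisfy
\begin{equation}\label{mean}
|\log\Delta_\gamma|\le T,\qquad\frac1{\ell+1}\sum_{\gamma\in\cB_0}\log\Delta_\gamma=-\frac{\eps\log H}{2\ell(\ell+1)}=-2\eta T.
\end{equation}

We apply \S\S\ref{S3}--\ref{S4} to the $rm$ distinct pairs of the families, with
\[
k=\lfloor\log Q\rfloor,\quad K=2,\quad\rho=0,\quad\cB=\cB_0^r,\quad v_a=v_{a,1}\otimes\cdots\otimes v_{a,r}.
\]
Then $|\cB|=S$ and $v_a(1)\ne0$. For $\alpha=(\alpha^{(1)},\ldots,\alpha^{(r)})\in\cB$ and $x\in\cT$, we have
\[
|\lambda_\alpha(x)|\le\prod_{j=1}^r\Delta_{\alpha^{(j)}}\le e^{rT}.
\]
Let $\cB^*$ be the set of those $\alpha$ for which the product exceeds $e^{-\eta rT}$. By \eqref{mean} and Lemma \ref{lem_Hoe},
\begin{equation}\label{few}
|\cB^*|\le Se^{-\eta^2r/2}\le\frac S{\log^2Q}.
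\end{equation}

\medskip
\textbf{Step 2: a nonzero determinant.} Put $A=\lceil T/\log Q\rceil\ge M$, and define $n$ by \eqref{choose_n}. Then $n\le5A/\log^2Q$. For large $Q$, we have
\[
s=krmD(4n+3)\le\frac{35rmD}{\log Q}A\le A,\qquad2krmDS\le M\le A.
\]
Consider the $N=SA$ functions on $\cT$ given by
\[
x\longmapsto\binom xu\Omega(x)L_\beta(x)\qquad(\beta\in\cB,\ 0\le u<A).
\]
They are linearly independent over $\Q$ by Lemma \ref{lem_zero}. So their values at some $N$ points of $\cT$ form a nonsingular matrix $\mathbf X$, with one column for each point. By Lemmas \ref{lem_binom} and \ref{lem_arith}, each column has a common denominator at most $Q^{2A+4s}\le Q^{6A}$. Hence
\begin{equation}\label{lower}
|\det\mathbf X|\ge Q^{-6AN}.
\end{equation}

\medskip
\textbf{Step 3: approximation by a matrix of small rank.} Apply Lemma \ref{lem_anal} with $E=\lceil3rT\rceil$; note that $2^{1-E}\le e^{-2rT}$. Let $\mathbf X'$ be the matrix whose entry in row $(\beta,u)$ and column $x$ is
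\[
\binom xu\sum_{\alpha\in\cB^*,\ \alpha\le\beta}\binom\beta\alpha G_{\beta-\alpha}(x)\lambda_\alpha(x).
\]
Its rows lie in the span of the vectors $(x^j\lambda_\alpha(x))_x$ with $\alpha\in\cB^*$ and $0\le j<A+E$. Since $A+E\le5rA\log Q$, the bound \eqref{few} gives
\begin{equation}\label{rank}
\operatorname{rank}\mathbf X'\le\frac{5r}{\log Q}N\le\frac{\eta N}4
\end{equation}
for large $Q$.

Put $\mathbf X''=\mathbf X-\mathbf X'$, and expand its entries by \eqref{expand}. Apart from the binomial coefficients, a term with $\alpha\notin\cB^*$ is $\Omega f^{\beta-\alpha}\lambda_\alpha$, and a term with $\alpha\in\cB^*$ is $(\Omega f^{\beta-\alpha}-G_{\beta-\alpha})\lambda_\alpha$. In both cases, its absolute value is at most $e^{3s-\eta rT}$. Moreover,
\[
\Big|\binom xu\Big|\le2^{n+A}\le4^A,\qquad\sum_{\alpha\le\beta}\binom\beta\alpha\le2^{rD}\le2^{A-1}.
\]
Thus the entries of $\mathbf X''$ are bounded by $e^{6A-\eta rT}$, and those of $\mathbf X'$ by $e^{6A+rT}$.

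\medskip
\textbf{Step 4: the contradiction.} Expand $\det(\mathbf X'+\mathbf X'')$ by linearity in the rows. By \eqref{rank}, a nonzero term takes at most $\eta N/4$ rows from $\mathbf X'$. Therefore
\[
|\det\mathbf X|\le2^NN!\,e^{6AN}\exp\Big(rT\,\frac{\eta N}4-\eta rT\Big(1-\frac\eta4\Big)N\Big)\le\big(2Ne^{6A-\eta rT/2}\big)^N.
\]
We have $2N\le2A^2\le e^{2A}$. Comparison with \eqref{lower} now yields
\[
\frac{\eta rT}2\le6A\log Q+8A\le14A\log Q\le28T.
\]
This is false for large $Q$, since $r\to+\infty$.
\end{proof}

\section{Restricted denominators}\label{S6}

When all the points lie in $\frac1q\Z$, we can use the integer-valued polynomials $\binom{qx}u$. If the points are also numerous, we can take $K$ to be a power of $q$. A single family then suffices.

\begin{lemma}\label{lem_GAP}
Fix $k,m,\rho,\eps$. There is $c>0$ such that the following holds for all sufficiently large $q$. Let $H$, $(k_i,b_i)$, $g_j$, $C_j$ and $V$ be as in Theorem \ref{main2}. Let $\delta_1,\ldots,\delta_m\ge H^{-1}$ satisfy $V\delta_1\cdots\delta_m\le H^{-\eps}$. Then there are at most $q^{1-c}$ elements $a\in\frac1q\Z\cap(0,1]$ for which some $w$ as in Theorem \ref{main2} satisfies
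\[
\|w\,Z(k_i,a+b_i)\|\le\delta_i\qquad(1\le i\le m).
\]
\end{lemma}

\begin{proof}
Let $0<c\le1/2$, and suppose that the set $\cA$ of such elements has cardinality $M>q^{1-c}$. Implied constants below depend only on $k,m,\rho,\eps$.

Apply \S\S\ref{S3}--\ref{S4} with $Q=q$ and $D=1$, taking for $\cB$ the exponents of $1,Y_1,\ldots,Y_m$. So $S=m+1+\rho$. For $a\in\cA$, choose $w_a=\sum_jc_j(a)g_j$ as in the statement. Let $v_a(1)=w_a$, and let $v_a(Y_i)$ be an integer nearest to $w_a\xi_i(a)$. Extend $w$ and the $c_j$ periodically to $\cT$. Writing $L_i$ for the form attached to $Y_i$, we obtain from \eqref{expand} that
\begin{equation}\label{near}
|L_i(x)-w_xf_i(x)|\le\delta_i\qquad(x\in\cT).
\end{equation}
Put
\[
T=\log H,\qquad K=\lceil q^{1/4}\rceil,\qquad E=\Big\lceil\frac{8T}{\log q}\Big\rceil,\qquad A=\Big\lceil\frac{3E}\eps\Big\rceil.
\]
Then $K^E\ge H^2$, $A\ge q\ge M$ and $A=O(T/\log q)$. Define $n$ by \eqref{choose_n}. We have $s=O(KA/M)=O(Aq^{-1/4})$. So $s\log q\le A$ for large $q$, and \eqref{zero_hyp} holds. Also $1\le qn/A\le5Sq^c$. For $x\in\cT$ and $u\le2A$, it follows that
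\[
0\le\binom{qx}u\le\Big(\frac{qn}A\Big)^u\frac{A^u}{u!}\le B,\qquad\text{where }B=(5eSq^c)^{2A}.
\]

Consider two kinds of row vectors, indexed by $x\in\cT$:
\begin{align*}
&\binom{qx}u\Omega(x)L_i(x)&&(1\le i\le m,\ 0\le u<A),\\
&\binom{qx}uc_j(x)&&(1\le j\le\rho,\ 0\le u<A+E).
\end{align*}
By Lemma \ref{lem_zero}, the rows of the first kind are linearly independent modulo the span of those of the second kind. Keep all rows of the first kind and a maximal independent set of rows of the second kind. Suitable columns then give a nonsingular matrix $\mathbf X$ of size $N\le2SA$. By Lemma \ref{lem_arith},
\[
|\det\mathbf X|\ge q^{-4sN}\ge e^{-4AN}.
\]

Let $G_i$ be the approximation to $\Omega f_i$ from Lemma \ref{lem_anal}. Since $w_x=\sum_jg_jc_j(x)$, the vector $\binom{qx}uG_i(x)w_x$ is a real linear combination of rows of the second kind. We may subtract it from row $(i,u)$ without changing the determinant. By \eqref{near}, the entries of the resulting row are at most
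\[
Be^{3s}(\delta_i+2HK^{-E})\le3Be^{3s}\delta_i
\]
in absolute value. The entries of a row of the second kind are bounded by $BC_j$. As every $C_j\ge1$, we obtain
\[
e^{-4AN}\le N!\,B^N\,V^{A+E}\prod_{i=1}^m(3e^{3s}\delta_i)^A.
\]
Take logarithms and divide by $A$. Using $V\le H$ and $E/A\le\eps/3$, we find
\[
\eps T\le\frac{\eps T}3+O(A+\log B)\le\frac{\eps T}3+O\Big(\Big(c+\frac1{\log q}\Big)T\Big).
\]
This is impossible when $c$ is small and $q$ is large.
\end{proof}

\section{Proofs of the main theorems}\label{S7}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Define $r$ and $M$ by \eqref{param}. Then $r=O(\log\log Q)$ and $M=(\log Q)^{O(1)}$. If $C$ is large enough, Lemma \ref{lem_tensor} applies, and $\eps R\ge2rm^2$.

Let $\mathcal X$ be the set of $x\in\cF_Q$ for which at least $\eps R$ of the families give an exceptional vector. Each family meets at most $m^2$ families, itself included. So, for $x\in\mathcal X$, there are at least
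\[
(\eps R-rm^2)^r\ge(\eps R/2)^r
\]
sequences $(j_1,\ldots,j_r)$ such that $\ff_{j_1},\ldots,\ff_{j_r}$ are pairwise disjoint and all give exceptional vectors at $x$. By Lemma \ref{lem_tensor}, each sequence occurs for fewer than $M$ elements $x$. There are at most $R^r$ sequences, whence
\[
|\mathcal X|\le(2/\eps)^rM\le(\log Q)^C
\]
for large $C$. Every constant in the argument is effective.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_short}}]
We may assume that $C$ was chosen so large that the conclusion of Theorem \ref{main} is trivial whenever $\lfloor\log Q\rfloor-1<C\log\log Q$; indeed, the proof above shows that the theorem remains valid under the weaker condition $R\ge(C/4)\log\log Q$ once $C$ is enlarged, and we use it in that form. If $\lfloor\log Q\rfloor-1<(C/4)\log\log Q$, then $(\log Q)^C\ge(Q/e^2)^4\ge|\cF_Q|$ and (1) holds trivially. Otherwise, (1) follows by taking the families $((k,0))$ with $2\le k\le\log Q$.

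For (2), we may assume that $(\log q)^C<q$. Put $R=\lceil C\log\log q\rceil\le(\log q)^C$. For $1\le j\le R$, let $\ff_j$ be obtained from $\ff$ by adding $j/q$ to every $b_i$. No pair occurs in more than $m$ of these families, and $Z_{\ff_j}(a/q)=Z_{\ff}((a+j)/q)$. Let $\mathcal E$ be the set of exceptional residues in $I$. Count the pairs $(a,j)$ with $a+j\in\mathcal E$. Only $|I|+R$ residues $a$ can occur, so Theorem \ref{main} gives
\[
R|\mathcal E|\le\eps R(|I|+R)+R(\log q)^C.
\]
Dividing by $R$ proves (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Suppose that the inequality fails for a residue $a$ and an integer $w$, and denote the factors on its left side by $e_1,\ldots,e_m$. Let $\delta_i$ be the least number of the form $H^{-j\eps/(2m)}$, with $j\in\Z_{\ge0}$, that is at least $\max(e_i,H^{-3})$. If every $e_i\ge H^{-3}$, then
\[
V\delta_1\cdots\delta_m\le H^{\eps/2}Ve_1\cdots e_m\le H^{-\eps/2}.
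\]
Otherwise, $V\delta_1\cdots\delta_m\le H\cdot H^{-3+\eps/2}\le H^{-\eps/2}$ as well. There are at most $(6m/\eps+1)^m$ possible tuples $(\delta_i)$. For each one, apply Lemma \ref{lem_GAP} with $H^3$ and $\eps/6$ in place of $H$ and $\eps$. Summing the bounds and halving $c$ gives the theorem for large $q$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor_digits}}]
Let $\xi=Z(k,a/q)$, and suppose that $p_g(\xi,N)\le CN$. Two of the first $CN+1$ blocks of length $N$ coincide. Thus
\[
\|(g^{u_1}-g^{u_2})\xi\|\le g^{-N}\qquad\text{for some }0\le u_2<u_1\le CN.
\]
Put $t=\lceil N/4\rceil$, and write $u_j=ty_j+z_j$ with $0\le z_j<t$. There are at most $(4C+1)^2$ pairs $(y_1,y_2)$. For each of them, apply Theorem \ref{main2} with
\[
m=1,\quad\rho=2,\quad g_j=g^{ty_j},\quad C_1=C_2=g^{N/4},\quad H=g^{CN},\quad\eps=\frac1{4C}.
\]
Outside a set of $q^{1-c}$ residues, it gives $\|(g^{u_1}-g^{u_2})\xi\|\ge g^{-3N/4}>g^{-N}$. This proves the first assertion, after halving $c$. Finally, the finitely many residues with $\limsup p_g(\xi,N)/N<C$ all satisfy $p_g(\xi,N)\le CN$ for one sufficiently large $N$. The second assertion follows.
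\end{proof}

\end{document}
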